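\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\G}{\mathcal G}
\newcommand{\Gu}{\mathcal G^{(0)}}
\newcommand{\R}{\mathbb R}
\newcommand{\supp}{\operatorname{supp}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\title[Diagonality]{Diagonal actions and KMS weights: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Since the work of Renault, \cite{Re}, the $C^*$-algebras of \'etale groupoids
have been a main source of examples in which KMS states and weights can be
computed. A real-valued homomorphism on the groupoid defines a one-parameter
action on the algebra, and a measure on the unit space defines a weight.
Actions and weights of these forms are called \emph{diagonal}. Christensen and
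Thomsen proved in \cite{CT} that, for a large class of groupoids, an action
with a KMS weight at non-zero inverse temperature is diagonal precisely when
it has such a KMS weight which is diagonal. The purpose of this note is to give
a short proof of their theorem which uses nothing about KMS weights beyond the
definition.

The proof in \cite{CT} draws on a considerable amount of theory. To produce a
diagonal weight it extends Neshveyev's description of KMS states, \cite{N1},
to weights on the full groupoid $C^*$-algebra, extracts a quasi-invariant
measure, and converts the measure back to a KMS weight, cf.\ Section 2 of
\cite{Th}. In the other direction it uses a simplicity criterion, a calculus
of analytic elements and Pontryagin duality. Both directions rely on the
reformulation of the KMS condition in terms of $\alpha_{-i\beta/2}$, Theorem
6.36 in \cite{Ku}. Later work has made the ingredients more general.
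Christensen, \cite{Ch}, obtained Neshveyev's theorem for weights without
assuming that the unit space is totally disconnected, Neshveyev, \cite{N2},
relaxed the countability assumptions, and Komura, \cite{Ko}, described the
automorphisms that preserve the functions on the unit space. None of these
results will be needed here.

Our argument is easiest to see in the matrix algebra $M_n$, with matrix units
$e_{ij}$ and conditional expectation $P$ onto the diagonal. Let $\omega$ be a
$\beta$-KMS state for an action $\alpha$, where $\beta \neq 0$. If $\omega$ is
diagonal and $d$ is a real diagonal matrix, the function
$z \mapsto \omega(d\alpha_z(d))$ is real on both edges of the KMS strip. It is
therefore constant, and this forces $\alpha_t(d) = d$. Next, if $\alpha$ fixes
the diagonal matrices, then $\alpha_t(e_{ij})e_{ij}^*$ commutes with them, and
so $\alpha_t(e_{ij}) = e^{itc(i,j)}e_{ij}$ for some real number $c(i,j)$.
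Finally, if $\alpha$ has this form and we put $a_{ij} = e_{ii}ae_{jj}$, then
$$
\omega \circ P\left(a^*\alpha_t(b)\right)
= \sum_{i,j} \omega\left(a_{ij}^*\alpha_t(b_{ij})\right),
$$
and likewise with the factors in the opposite order. Thus $\omega \circ P$
inherits the KMS condition from $\omega$, term by term. We show that these
three remarks remain valid when matrix units are replaced by functions
supported in bisections. The only additional issue is that an unbounded KMS
weight must be shown to be finite on enough diagonal elements, and this follows
from one application of Cauchy's theorem.

The order of the implications is taken from \cite{CT}, and the first two of the
three remarks are variants of classical arguments. The sources are indicated
next to the proofs. The main simplifications are the term-by-term argument,
which replaces the whole passage through Neshveyev's theorem and
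quasi-invariant measures, and the direct use of the KMS strip, which removes
the need for analytic elements.

\section{Notation and statement of the theorem}

Throughout, $\G$ is a second countable locally compact Hausdorff \'etale
groupoid with unit space $\Gu$, range map $r$ and source map $s$. We write
$\G^x = r^{-1}(x)$ and $\G_x = s^{-1}(x)$, and we call $\G$ \emph{minimal}
when $s(\G^x)$ is dense in $\Gu$ for every unit $x$. Set $D = C_0(\Gu)$.

By Proposition II.4.2 in \cite{Re} the identity map on $C_c(\G)$ extends to an
injective linear contraction $C^*_r(\G) \to C_0(\G)$. We use it to regard the
elements of $C^*_r(\G)$ as functions on $\G$. By the same proposition the
formulas
$$
(ab)(g) = \sum_{h \in \G^{r(g)}} a(h)b(h^{-1}g), \qquad
a^*(g) = \overline{a(g^{-1})}
$$
hold for all $a,b \in C^*_r(\G)$. Pointwise products will be written with a
dot. Restriction to $\Gu$ is a conditional expectation
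$P : C^*_r(\G) \to D$, and
\begin{equation}\label{P}
P(a^*a)(x) = \sum_{g \in \G_x} |a(g)|^2, \qquad
P(aa^*)(x) = \sum_{g \in \G^x} |a(g)|^2 .
\end{equation}
Recall that $C_c(\Gu)$ contains an approximate unit for $C^*_r(\G)$. Recall
also that $u^*v$ and $vu^*$ lie in $C_c(\Gu)$ when $u,v \in C_c(U)$ for an open
bisection $U$, that is, an open set on which $r$ and $s$ are injective.

A \emph{weight} on a $C^*$-algebra $A$ is an additive and positively
homogeneous map $\psi : A_+ \to [0,\infty]$. It is \emph{proper} when it is
non-zero, lower semi-continuous and finite on a dense subset of $A_+$. The set
$\mathcal N_\psi = \{a \in A : \psi(a^*a) < \infty\}$ is a left ideal, and
$\psi$ extends linearly to the span of the positive elements of finite weight.
By polarisation this span contains $a^*b$ for all $a,b \in \mathcal N_\psi$.
Put $\mathcal K_\psi = \mathcal N_\psi \cap \mathcal N_\psi^*$.

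Let $\alpha$ be a continuous one-parameter group of automorphisms on $A$, let
$\beta \neq 0$, and let $S_\beta$ be the closed strip between $\R$ and
$\R + i\beta$. As in \cite{CT} we use the definition of Combes, \cite{C}: a
\emph{$\beta$-KMS weight} for $\alpha$ is an $\alpha$-invariant proper weight
$\psi$ such that for all $a,b \in \mathcal K_\psi$ there is a bounded
continuous function $F_{a,b}$ on $S_\beta$, holomorphic in the interior, with
$$
F_{a,b}(t) = \psi\left(a^*\alpha_t(b)\right), \qquad
F_{a,b}(t+i\beta) = \psi\left(\alpha_t(b)a^*\right)
$$
for all $t \in \R$. The Cauchy--Schwarz inequality and invariance give
\begin{equation}\label{CS}
|F_{a,b}(t)|^2 \leq \psi(a^*a)\psi(b^*b), \qquad
|F_{a,b}(t+i\beta)|^2 \leq \psi(aa^*)\psi(bb^*) .
\end{equation}

Suppose that $F$ is bounded and continuous on $S_\beta$ and holomorphic in the
interior, and let $M_0$ and $M_1$ be the suprema of $|F|$ on $\R$ and on
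$\R + i\beta$. The three lines theorem, Theorem 12.8 in \cite{Ru}, says that
$|F(t+i\theta\beta)| \leq M_0^{1-\theta}M_1^{\theta}$ when $0 < \theta < 1$.
Hence
\begin{enumerate}
\item[a)] $|F| \leq \max\{M_0,M_1\}$ on $S_\beta$,
\item[b)] $F = 0$ if $F$ vanishes on $\R$, and
\item[c)] $F$ is constant if it is real on both edges of $S_\beta$.
\end{enumerate}
For c), apply a) to $e^{iF}$ and $e^{-iF}$ to see that $F$ is real everywhere.

For a regular Borel measure $m \neq 0$ on $\Gu$, set
$$
\varphi_m(a) = \int_{\Gu} P(a) \, dm, \qquad a \in C^*_r(\G)_+ .
$$
This is a proper weight, by Fatou's lemma and because
$\varphi_m(faf) < \infty$ when $f \in C_c(\Gu)_+$. Its linear extension is
given by the same integral. The weights $\varphi_m$ are the \emph{diagonal}
weights. The \emph{diagonal} actions are the one-parameter groups $\sigma^c$
given by
$$
\sigma^c_t(a)(g) = e^{itc(g)}a(g),
$$
where $c : \G \to \R$ is a continuous homomorphism. The formula defines
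$\sigma^c_t$ on $C_c(\G)$, and it persists on $C^*_r(\G)$ by continuity.

\begin{thm}\label{main}
Assume that $\G$ is minimal and has a unit with trivial isotropy group. Let
$\alpha$ be a continuous one-parameter group of automorphisms on $C^*_r(\G)$
which has a $\beta_0$-KMS weight for some $\beta_0 \neq 0$. Consider the
conditions
\begin{enumerate}
\item[1)] $\alpha$ has a diagonal $\beta_1$-KMS weight for some
$\beta_1 \neq 0$.
\item[2)] $\alpha$ has a diagonal $\beta$-KMS weight for every $\beta \neq 0$
for which it has a $\beta$-KMS weight.
\item[3)] $\alpha$ fixes every element of $D$.
\item[4)] $\alpha_t(D) \subseteq D$ for all $t \in \R$.
\item[5)] $\alpha$ is diagonal.
\end{enumerate}
Then 1), 2), 3) and 5) are equivalent. When $\Gu$ is totally disconnected, all
five conditions are equivalent.
\end{thm}

The last assertion is Theorem 2.1 in \cite{CT}. It was suggested there that
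total disconnectedness might be needed only for condition 4). This can also be
deduced with the help of \cite{Ch}, and in our proof it comes at no extra cost.
The implication $5) \Rightarrow 2)$ holds for every $\G$, by Proposition
\ref{diag}. The implication $1) \Rightarrow 3)$ uses only minimality, by
Proposition \ref{fix}, and $3) \Rightarrow 5)$ uses only that the units with
trivial isotropy are dense, by Proposition \ref{cocycle}.

\section{Diagonal KMS weights for diagonal actions}

The statement of the following lemma is known, cf.\ Lemma 3.1 in \cite{CT} for
projections and Proposition 3.1 in \cite{Ch} in general. From those proofs we
borrow the idea of smoothing an element of finite weight close to $e$. The
estimate \eqref{gauss} takes the place of their appeal to the theory in
\cite{Ku}.

\begin{lemma}\label{finite}
Let $\psi$ be a $\beta$-KMS weight, $\beta \neq 0$, for a continuous
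one-parameter group $\alpha$ on a $C^*$-algebra $A$. If $e,f \in A_+$ are fixed
by $\alpha$ and $ef = f$, then $\psi(f^2) < \infty$.
\end{lemma}

\begin{proof}
Let $\gamma$ be the probability measure $\pi^{-1/2}e^{-t^2}dt$ on $\R$, and set
$Q(x) = \int \alpha_t(x) \, d\gamma(t)$. We claim that
\begin{equation}\label{gauss}
\psi\left(Q(x)^*Q(x)\right) \leq e^{\beta^2/2}\,\psi(xx^*),
\qquad x \in \mathcal K_\psi .
\end{equation}
Let $F = F_{x,x}$, so that
$\psi(\alpha_{t'}(x)^*\alpha_t(x)) = F(t-t')$. Choose Borel functions
$\tau_n : \R \to \R$ with finite range such that $\tau_n(t) \to t$ for all $t$.
The finite sums $y_n = \int \alpha_{\tau_n(t)}(x) \, d\gamma(t)$ converge in
norm to $Q(x)$, and
$\psi(y_n^*y_n) = \iint F(\tau_n(t)-\tau_n(t')) \, d\gamma(t) d\gamma(t')$.
With $k(z) = (2\pi)^{-1/2}e^{-z^2/2}$, lower semi-continuity and dominated
convergence give
\begin{align*}
\psi\left(Q(x)^*Q(x)\right)
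&\leq \iint F(t-t') \, d\gamma(t) d\gamma(t') \\
&= \int_\R k(t)F(t) \, dt = \int_\R k(t+i\beta)F(t+i\beta) \, dt .
\end{align*}
The last step is Cauchy's theorem, which applies because $F$ is bounded and $k$
decays uniformly in $S_\beta$. Since $|k(t+i\beta)| = e^{\beta^2/2}k(t)$, the
claim follows from \eqref{CS}.

Now choose $a,b_n \in A_+$ of finite weight with $\|a-e\| \leq \frac12$ and
$b_n \to f$. They lie in the left ideal $\mathcal N_\psi$, so
$ab_n \in \mathcal K_\psi$, and
$\psi(ab_n^2a) \leq \|b_n\|^2\psi(a^2)$. Set
$y = \lim_n Q(ab_n) = Q(a)f$. By \eqref{gauss} and lower semi-continuity,
$$
\psi(y^*y) \leq e^{\beta^2/2}\|f\|^2\psi(a^2) < \infty .
$$
On the other hand $y = f + Q(a-e)f$ and $\|Q(a-e)\| \leq \frac12$. Hence
$\|y\xi\| \geq \frac12\|f\xi\|$ for all vectors $\xi$ in a faithful
representation of $A$, which means that $f^2 \leq 4y^*y$.
\end{proof}

\begin{prop}\label{diag}
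Let $c : \G \to \R$ be a continuous homomorphism and let $\beta \neq 0$. Every
$\beta$-KMS weight $\psi$ for $\sigma^c$ agrees on $C_c(\Gu)$ with a diagonal
$\beta$-KMS weight for $\sigma^c$.
\end{prop}

\begin{proof}
Since $c$ vanishes on $\Gu$, the action $\sigma^c$ fixes $D$ pointwise and
$P \circ \sigma^c_t = P$. By Lemma \ref{finite} and Urysohn's lemma $\psi$ is
finite on $C_c(\Gu)_+$, so the Riesz representation theorem provides a regular
Borel measure $m$ with $\psi(f) = \int f \, dm$ for $f \in C_c(\Gu)$. If $m$
were zero we would have $\psi(faf) \leq \|a\|\psi(f^2) = 0$ for all $a \geq 0$
and all $f \in C_c(\Gu)_+$, and then $\psi = 0$ by lower semi-continuity. Thus
$m \neq 0$, and $\varphi = \varphi_m$ is a $\sigma^c$-invariant proper weight.

Choose a countable partition of unity $\sum_n \rho_n^2 = 1$ on $\G$, where each
$\rho_n \geq 0$ is continuous with compact support in an open bisection. For
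$a \in C^*_r(\G)$ set $a_n = \rho_n \cdot a$. Then $a_n^*a_n$ and $a_na_n^*$
belong to $C_c(\Gu)$, so $a_n \in \mathcal K_\psi$. By \eqref{P} we have
$P(a^*a) = \sum_n a_n^*a_n$ and $P(aa^*) = \sum_n a_na_n^*$ pointwise on $\Gu$.
Monotone convergence therefore shows that
\begin{equation}\label{parseval}
\varphi(a^*b) = \sum_n \psi(a_n^*b_n), \qquad
\varphi(ba^*) = \sum_n \psi(b_na_n^*)
\end{equation}
when $a = b$. By polarisation \eqref{parseval} holds for all
$a,b \in \mathcal K_\varphi$.

Fix $a,b \in \mathcal K_\varphi$, and let $F_n = F_{a_n,b_n}$ be the functions
given by the KMS condition for $\psi$. It follows from \eqref{CS}, a) and
\eqref{parseval} that
\begin{align*}
\sum_n \sup_{S_\beta}|F_n|
&\leq \sum_n \psi\left(a_n^*a_n + b_n^*b_n + a_na_n^* + b_nb_n^*\right) \\
&= \varphi\left(a^*a + b^*b + aa^* + bb^*\right) < \infty .
\end{align*}
Hence $F = \sum_n F_n$ is bounded and continuous on $S_\beta$ and holomorphic
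in the interior. Since $\sigma^c_t(b_n) = \sigma^c_t(b)_n$, the identities
\eqref{parseval} for the pair $a, \sigma^c_t(b)$ say that
$F(t) = \varphi(a^*\sigma^c_t(b))$ and
$F(t+i\beta) = \varphi(\sigma^c_t(b)a^*)$. This is the KMS condition for
$\varphi$.
\end{proof}

\section{Conditions that force an action to be diagonal}

In this section $\alpha$ is a continuous one-parameter group of automorphisms
on $C^*_r(\G)$.

\subsection{When there is a diagonal KMS weight}

The principle behind the next proposition is that the centraliser of a faithful
weight is fixed by its modular group, cf.\ \cite{PT}. For diagonal weights it
can be read off from the boundary values of a single function.

\begin{prop}\label{fix}
Assume that $\G$ is minimal and that $\varphi = \varphi_m$ is a diagonal
$\beta$-KMS weight for $\alpha$ with $\beta \neq 0$. Then $\alpha$ fixes every
element of $D$.
\end{prop}

\begin{proof}
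We first show that $m$ has full support. Suppose that
$s(g) \notin \supp m$. Choose an open bisection $U$ containing $g$ with
$s(U) \cap \supp m = \emptyset$, and $v \in C_c(U)$ with $v(g) \neq 0$. Then
$v \in \mathcal K_\varphi$ and $\varphi(v^*v) = 0$, so $F_{v,v} = 0$ by
\eqref{CS} and b). In particular $\int vv^* \, dm = F_{v,v}(i\beta) = 0$, and
since $vv^*$ is positive at $r(g)$ it follows that $r(g) \notin \supp m$. The
non-empty closed set $\supp m$ therefore contains $s(\G^x)$ whenever it
contains $x$, and by minimality it is all of $\Gu$. In view of \eqref{P} we
conclude that $\varphi(a^*a) = 0$ only when $a = 0$.

Let $f \in C_c(\Gu)$ be real-valued and set $F = F_{f,f}$. Then
$$
F(t) = \int_{\Gu} f \, P(\alpha_t(f)) \, dm = F(t+i\beta),
$$
and the integral is real because $\alpha_t(f)$ is self-adjoint. So $F$ is
constant by c), and
$$
\varphi\left((\alpha_t(f)-f)^2\right) = 2F(0) - F(t) - F(t+i\beta) = 0 .
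$$
Hence $\alpha_t(f) = f$. Such functions $f$ span a dense subspace of $D$.
\end{proof}

\subsection{One-parameter groups that fix the diagonal pointwise}

That a single automorphism fixing $D$ is given by a circle-valued cocycle is
known, cf.\ \cite{FM} for von Neumann algebras and \cite{M}, \cite{Ko} for
groupoid $C^*$-algebras. We use the standard device of testing
$\alpha_t(v)v^*$ against the maximal commutativity of $D$, which is due to
Renault, \cite{Re}, and whose proof we include. Treating all $t$ at once
produces a norm-continuous unitary group, and its generator is the continuous
real function we are looking for.

\begin{prop}\label{cocycle}
Assume that the units with trivial isotropy group are dense in $\Gu$ and that
$\alpha$ fixes every element of $D$. Then $\alpha$ is diagonal.
\end{prop}

\begin{proof}
Suppose that $w \in C^*_r(\G)$ commutes with $D$. Since
$$
(dw-wd)(g) = \big(d(r(g)) - d(s(g))\big)w(g), \qquad d \in D,
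$$
we have $w(g) = 0$ whenever $r(g) \neq s(g)$. Such $g$ are dense in the open
set $\G \setminus \Gu$, because $s$ is an open map and the units with trivial
isotropy are dense. Hence $w = P(w) \in D$.

Let $U$ be an open bisection, let $v \in C_c(U)$, and let $V \subseteq U$ be a
non-empty open set on which $v = 1$. Such sets $V$ cover $\G$. Put
$w_t = \alpha_t(v)v^*$. Given $d \in D$, Tietze's theorem provides $d' \in D$
with $d' \circ s = d \circ r$ on $\supp v$. Then $dv = vd'$ and
$v^*d = d'v^*$, so that
$$
w_td = \alpha_t(v)d'v^* = \alpha_t(vd')v^* = \alpha_t(dv)v^* = dw_t .
$$
Thus $w_t \in D$. When $f \in C_c(V)$ we have $f = vv^*f$ and $v^*f \in D$,
and therefore $\alpha_t(f) = w_tf$. In other words,
\begin{equation}\label{mult}
\alpha_t(f) = u_t \cdot f, \qquad f \in C_c(V),
\end{equation}
where $u_t = w_t \circ r|_V$ belongs to the algebra $C_b(V)$ of bounded
continuous functions on $V$.

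The map $t \mapsto u_t$ is bounded and norm-continuous because
$t \mapsto w_t$ is, and \eqref{mult} shows that $u_0 = 1$ and
$u_{t+t'} = u_t \cdot u_{t'}$. A norm-continuous one-parameter group in a
unital Banach algebra is the exponential of an element of the algebra. So
$u_t = e^{itc_V}$ for some $c_V \in C_b(V)$, and $c_V$ is real since $u_t$ is
bounded in $t$. By \eqref{mult} the functions $c_V$ agree on overlaps. They
define a continuous function $c : \G \to \R$, and a partition of unity shows
that $\alpha_t(f) = e^{itc} \cdot f$ for all $f \in C_c(\G)$.

Finally, let $g,h \in \G$ be composable and choose $f_1,f_2 \in C_c(\G)$,
supported in open bisections, with $f_1(g) = f_2(h) = 1$. Evaluating
$\alpha_t(f_1f_2) = \alpha_t(f_1)\alpha_t(f_2)$ at $gh$ gives
$e^{itc(gh)} = e^{itc(g)}e^{itc(h)}$ for all $t$. So $c$ is a homomorphism and
$\alpha = \sigma^c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
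If $x$ has trivial isotropy group, so does every point of the dense set
$s(\G^x)$. Hence Propositions \ref{fix}, \ref{cocycle} and \ref{diag} give
$1) \Rightarrow 3) \Rightarrow 5) \Rightarrow 2)$, and $2) \Rightarrow 1)$
follows by taking $\beta = \beta_0$. Clearly $3) \Rightarrow 4)$. Assume that
4) holds and that $\Gu$ is totally disconnected, so that $D$ is the closed span
of its projections. For a projection $p \in D$ the map
$t \mapsto \alpha_t(p)$ is a continuous path of projections in $D$. Distinct
projections in $D$ are at distance $1$, so the path is constant, and 3)
follows.
\end{proof}

\end{document}
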